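# Full surplus extraction from samples by a short induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Haghpanah, Hartline and Kleinberg proved that $m-d+1$ samples suffice to extract the full surplus when the prior is one of $m$ Crémer–McLean distributions spanning a space of dimension $d$. We give a short proof that uses no tensors, polynomials or algebraic geometry. The seller charges an unbiased estimate of the Crémer–McLean fee. Such an estimate exists because one extra sample can merge two estimators, each wrong on at most one prior, into an estimator that is right on all priors. We also give a short proof that the bound is tight among all dominant-strategy auctions.

## 1. The theorem

One item is sold to $n\ge2$ risk-neutral bidders. Bidder $i$ has a value $v_i$ in a finite set $T_i\subset\mathbb R_{\ge0}$. The profile $v\in T=\prod_iT_i$ is drawn from an unknown member $P$ of a known finite family $\mathcal D$. The seller also receives samples $s=(s_1,\dots,s_k)\in T^k$, drawn from $P$ independently of one another and of $v$. We regard distributions as vectors and write $\mathbb E_P$ for expectation when the prior is $P$. Whenever we condition on $v_i$, it ranges over values of positive probability.

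An *auction with $k$ samples* maps the bids and samples to an allocation and to payments, which may be negative.

- It is *dominant-strategy incentive compatible* (DSIC) if truthful bidding is optimal whatever the other bids and the samples.
- It is *interim individually rational* (IR) under $P$ if each bidder's expected utility given her value is nonnegative. The expectation is over the other values and the samples.
- It *extracts the full surplus* under $P$ if its expected revenue is $\mathbb E_P\max_i v_i$.

A distribution $P$ satisfies the *Crémer–McLean (CM) condition* if, for each bidder $i$, the conditional distributions $P(\cdot\mid v_i)$ of $v_{-i}$ are linearly independent.

**Theorem 1** (Fu, Haghpanah, Hartline and Kleinberg [4, 5]). *Let $\mathcal D$ consist of $m$ distributions that satisfy the CM condition and span a space of dimension $d$. There is a DSIC auction with $m-d+1$ samples that is interim IR and extracts the full surplus under every $P\in\mathcal D$.*

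## 2. Previous work and what is new

Crémer and McLean [3] treated a known prior. They run a second-price auction and add a fee that depends only on the other bids. Theorem 1 and its tightness appear in [4] and in the journal version [5]. Our auction has the same form as theirs: a second-price auction with a fee that depends on the other bids and the samples.

The simplest earlier proof I know is that of [4]. It has four stages.

1. Reduce the theorem to linear independence of Kronecker powers of the priors.
2. Expand those powers in symmetrized products of a basis, which leads to points on a Veronese variety.
3. For each prior, choose a basis containing it and construct $m-d+1$ separating linear forms.
4. Multiply the forms and read the product as a linear functional that isolates that prior's Veronese point.

The independence statement can also be derived from the classical theory of Hilbert functions of finite point sets (see [6]). My comparison is with the text of [4]; I have not examined the proofs in [5].

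**What is new is the proof.** It replaces all four stages with one induction, whose step is the formula $wg+(1-w)h$. It chooses no basis and does not isolate the priors one at a time. Its only tools are that a linear system with independent rows is solvable, and that $\mathbb E[XY]=\mathbb E[X]\,\mathbb E[Y]$ for independent $X,Y$. No earlier result about auctions with correlated values is assumed, not even the Crémer–McLean theorem.

The induction step adapts the Aitken–Neville interpolation recursion [1, 8], with the deleted points chosen so that the span does not change. Multiplying unbiased estimators on independent samples is classical [7], and Azrieli, Chambers, Healy and Lambert [2] use unbiased estimators and products of experiments to design incentives.

## 3. The proof

A linear system with independent rows has a solution for every right-hand side. In other words:

> $(\ast)$ Given linearly independent distributions on a finite set, there is a real function with any prescribed means under them.

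**Lemma 2.** *Let $\mathcal D$ be a set of $m$ distributions on $T$ spanning a space of dimension $d$, and let $k=m-d+1$. For every $\theta:\mathcal D\to\mathbb R$ there is an $f:T^k\to\mathbb R$ that is unbiased on $\mathcal D$, meaning that $\mathbb E_P f(s)=\theta(P)$ for all $P\in\mathcal D$.*

*Proof.* Induct on $m-d$. The case $m=d$ is $(\ast)$.

If $m>d$, take a nontrivial linear dependence in $\mathcal D$. No distribution is zero, so it involves two distinct members $Q$ and $R$. Deleting either one leaves the span unchanged. By induction there are functions $g,h$ of the first $k-1$ samples, with $g$ unbiased on $\mathcal D\setminus\{R\}$ and $h$ unbiased on $\mathcal D\setminus\{Q\}$.

Two distinct distributions are not proportional, so $(\ast)$ gives a function $w$ of the last sample with $\mathbb E_Qw=1$ and $\mathbb E_Rw=0$. Put
$$f=wg+(1-w)h .$$
Since the samples are independent,
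$$\mathbb E_Pf=(\mathbb E_Pw)\,\mathbb E_Pg+(1-\mathbb E_Pw)\,\mathbb E_Ph .$$
For $P=Q$ this is $\mathbb E_Qg=\theta(Q)$. For $P=R$ it is $\mathbb E_Rh=\theta(R)$. For every other $P\in\mathcal D$, both $g$ and $h$ have mean $\theta(P)$, so $f$ does too. ∎

*Proof of Theorem 1.* Fix a bidder $i$, and let $u_i(v)$ be her utility in the truthful second-price auction. For each $P\in\mathcal D$, the CM condition and $(\ast)$ give a fee $L_P:T_{-i}\to\mathbb R$ with
$$\mathbb E_P[L_P(v_{-i})\mid v_i]=\mathbb E_P[u_i(v)\mid v_i]\qquad\text{for all }v_i. \tag{1}$$
For each $b\in T_{-i}$, Lemma 2 gives a function $f_b$ of $m-d+1$ samples with $\mathbb E_Pf_b(s)=L_P(b)$ for all $P\in\mathcal D$.

Run the second-price auction, and charge bidder $i$ the additional fee $f_b(s)$ when the others bid $b$. Do this for every bidder. No bidder's fee depends on her own bid, so the auction is DSIC.

The samples are independent of $v$, so under $P$ bidder $i$'s expected fee given $v$ is $L_P(v_{-i})$. By (1), her expected utility given $v_i$ is zero. Hence the auction is interim IR, and its expected revenue equals its expected welfare, which is $\mathbb E_P\max_iv_i$. ∎

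## 4. Tightness

This section is independent of Section 3. The lower bound in [4] shows that, with $m-d$ samples, the rows of the linear system for the fees can be dependent. We prove the stronger statement that no DSIC, interim IR auction succeeds, even if its allocation depends on the samples. Tightness is also stated in [5], and I claim no priority for it. If $d=1$ then $m=1$ and no sample is needed, so we take $d\ge2$.

**Proposition 3.** *For all $2\le d\le m$, there is a family of $m$ CM distributions for two bidders, spanning a space of dimension $d$, with the following property. Every DSIC auction that is interim IR and extracts the full surplus under all of them uses at least $m-d+1$ samples.*

*Proof.* Give bidder 1 the value $d+a$ and bidder 2 the value $b$, where $a,b\in\{1,\dots,d\}$. Thus bidder 1 always has the higher value. A distribution with full support is a positive $d\times d$ matrix, and it satisfies the CM condition exactly when this matrix is nonsingular.

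For $0<t<1$, let
$$P_t(a,b)=\frac td\,\mathbf 1[a=b]+\frac{1-t}{d^2}.$$
These matrices have positive entries and are positive definite. Put $m-d+2$ of them in the family. They span a plane that contains every $P_t$.

For small $\eta>0$, the $d^2$ distributions $(1-\eta)P_{1/2}+\eta\,\delta_{(a,b)}$ are positive and nonsingular, where $\delta_{(a,b)}$ is a point mass. Together with the plane they span $\mathbb R^{d\times d}$. We can therefore add $d-2$ of them so that the family has $m$ members and dimension $d$.

Suppose that an auction with $k$ samples has the stated properties. Revenue is welfare minus the bidders' utilities, and interim utilities are nonnegative. Full extraction therefore forces bidder 1 to win with probability one and to have zero interim utility at each value. By full support, she wins at all bids and samples. DSIC then makes her payment independent of her own bid. Write it as $p(b,s)$, averaging over any internal randomness of the auction.

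The function
$$q_b(t)=\sum_{s\in T^k}p(b,s)\,P_t(s_1)\cdots P_t(s_k)$$
is a polynomial of degree at most $k$. At each of the chosen values of $t$, zero interim utility says that
$$d+a=t\,q_a(t)+\frac{1-t}{d}\sum_{b=1}^dq_b(t)\qquad(a=1,\dots,d).$$
Subtract the equation for $a=1$ from the one for $a=2$. This shows that the polynomial
$$t\,\bigl(q_2(t)-q_1(t)\bigr)-1$$
has at least $m-d+2$ roots. Its degree is at most $k+1$, and it is nonzero because its constant term is $-1$. Hence $k\ge m-d+1$. ∎

## 5. Two consequences

**The independence theorem of [4].** The construction of the fees in Section 3 used nothing about the right-hand side of (1). So any array of numbers indexed by $(P,v_i)$ is the array of conditional means of some function of $(v_{-i},s)$. Equivalently, with $m-d+1$ samples, the conditional laws of $(v_{-i},s)$, indexed by $(P,v_i)$, are linearly independent. This is the technical theorem of [4, §4.2].

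**Infinite type spaces.** Fact $(\ast)$ holds for finitely many linearly independent probability measures on any measurable space, with a bounded measurable function. Otherwise some nonzero vector $(c_P)$ would be orthogonal to every attainable vector of means, and indicator functions would give $\sum_Pc_PP=0$. Lemma 2 therefore holds in that setting with the same proof.

Let $e_P(s)$ be an unbiased estimator of the indicator of $P$ on $\mathcal D$. Given any bounded measurable fees $L_P$, consider the single fee
$$\sum_{P\in\mathcal D}e_P(s)\,L_P(v_{-i}).$$
Under each $Q\in\mathcal D$, its conditional mean given $v$ is $L_Q(v_{-i})$. So on arbitrary type spaces, one DSIC auction with $m-d+1$ samples reproduces the interim utilities and revenue of a second-price auction whose bounded fees are tailored to the true prior.
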